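\documentclass[letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cx}{\C\langle x\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A recursion for the optimal approximation of free polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a square matrix of free polynomials, and let $c_n$ be the minimum of $\norm{PF-I}_2^2$ over $P$ of degree at most $n$. Arora, Augat, Jury and Sargent proved that $c_n\to0$ exactly when $F$ is nonsingular in the row ball, and that then $c_n\lesssim n^{-1/3^{\ell-1}}$ if $F$ has $\ell$ atomic factors. We give a short, self-contained proof based on a damped Neumann iteration. The proof replaces $3^{\ell-1}$ by $2^{\ell-1}$, which is best possible.
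\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the least-squares inversion of polynomials in noncommuting variables $x_1,\dots,x_d$. Let $\Cx$ be the algebra of these \textbf{free polynomials}. A matrix over $\Cx$ is a finite sum $G=\sum_w G_wx^w$, indexed by words $w$ in the letters $1,\dots,d$, with constant matrix coefficients. We set
\[
\norm{G}_2^2=\sum_w\tr(G_wG_w^*),\qquad G(X)=\sum_wG_w\otimes X^w,
\]
where $X=(X_1,\dots,X_d)$ is a tuple of square matrices of any common size. The \textbf{row ball} consists of the tuples with $\sum_jX_jX_j^*<I$. A polynomial $F\in M_k(\Cx)$ is \textbf{nonsingular} there if $F(X)$ is invertible for every such $X$. An \textbf{atom} is an element of $M_k(\Cx)$ which is not a unit, a zero divisor, or a product of two nonunits.

The \emph{optimal polynomial approximants} of $F^{-1}$ are the minimizers in
\[
c_n:=\min\{\norm{PF-I}_2^2 : P\in M_k(\Cx),\ \deg P\le n\}.
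\]
One wants to know when $c_n$ tends to zero, and at what speed. Throughout, implied constants may depend on $F$ but not on the degree of approximation.

\begin{theorem}\label{thm:main}
Let $F\in M_k(\Cx)$.
\begin{enumerate}
\item $c_n\to0$ if and only if $F$ is nonsingular in the row ball.
\item In that case $c_n\lesssim n^{-p}$ for some $p>0$. When $F$ is a product of $\ell$ atoms, this holds with $p=1/2^{\ell-1}$, and hence also with $p=1/3^{\ell-1}$.
\end{enumerate}
\end{theorem}

With the exponent $1/3^{\ell-1}$, this is the main theorem of Arora, Augat, Jury and Sargent \cite{AAJS}. For scalar $F$, item (1) is the characterization of cyclic polynomials found earlier by Jury, Martin and Shamovich \cite{JMS}, and in one variable the rate $1/n$ is due to B\'en\'eteau et al.\ \cite{BCLSS}. More recently, Sampat and Tornes \cite{ST} proved a weak-$*$ version of item (1) on general operator balls, again using linearizations and joint spectral radii.

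The proof in \cite{AAJS} has two halves. The first reduces $F$ to a block triangular linear pencil with contractive diagonal blocks. It quotes the theory of stable association and factorization \cite{HKV}, a spectral radius criterion \cite{JMS}, and similarity theorems resting on quantum Perron--Frobenius theory \cite{EHK,SSS}. The second half builds approximants block by block from one-variable optimal approximants of degrees $n,n^3,n^9,\dots$. It uses von Neumann's inequality, and a simultaneous induction on degrees, multiplier norms and errors.

We replace that construction by a single formula. The partial sums of the Neumann series of a pencil $I-Ax$ satisfy $Q_{n+1}=I+(Ax)Q_n$. We damp each step by a constant matrix:
\[
Q_{n+1}=(I+S_n)^{-1}\bigl(I+(Ax)Q_n\bigr).
\]
For the right choice of $S_n$, the squared error is exactly the trace of a matrix $C_n$ obeying a Riccati recursion, of the kind familiar from least-squares filtering \cite{Kalman}. The rate then follows by summing one trace inequality for each block. No multiplier norms or one-variable results are needed.

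We keep the reduction to a triangular pencil from \cite{AAJS}, but prove it directly, by long division and a separating hyperplane. Stable association, spectral radii and Perron--Frobenius theory do not appear. Beyond linear algebra, the whole proof assumes only the Jordan--H\"older theorem and the separation of convex sets in finite dimensions.

\subsection{Reader's Guide}
Section~\ref{sec:prelim} proves the easy direction of item (1) and the reduction to pencils. Section~\ref{sec:proof} introduces the recursion and proves the theorem. The closing remarks, which the proof does not use, show that $1/2^{\ell-1}$ is sharp; this answers two questions from \cite{AAJS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multiplication and evaluation}
Multiplication by a monomial, on either side, preserves $\norm{\cdot}_2$. So multiplication by a fixed matrix polynomial is bounded.

\begin{lemma}\label{lem:necessary}
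If $c_n\to0$, then $F$ is nonsingular in the row ball.
\end{lemma}

\begin{proof}
Let $\sum_jX_jX_j^*\le rI$ with $r<1$, so that $\sum_{|w|=n}X^w(X^w)^*\le r^nI$. Writing $G(X)$ as the row $(I\otimes X^w)_w$ times the column $(G_w\otimes I)_w$ gives $\norm{G(X)}\le(1-r)^{-1/2}\norm{G}_2$. Hence $\norm{P(X)F(X)-I}<1$ for some $P$, and $F(X)$ is invertible.
\end{proof}

\subsection{Long division and linearization}
In this subsection $F(0)=I$. Let $H=\Cx^{1\times k}$ be the left $\Cx$-module of polynomial rows. For $h\in H$, the row $h-h(0)F$ has no constant term, so
\begin{equation}\label{eq:division}
h=h(0)F+\sum_jx_j\,D_jh
\end{equation}
defines linear maps $D_j\colon H\to H$. They annihilate the rows of $F$ and satisfy $D_j(x_{j'}h)=\delta_{jj'}h$. For scalar $F$, \'Anh and Mantese \cite{AM} use these maps to study factorization. The next two lemmas are known in substance \cite{AM,Cohn,HKV}, and we prove just what we need.

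Call a submodule $\cM\subseteq H$ \textbf{admissible} if it contains $HF$ and is invariant under the $D_j$.

\begin{lemma}\label{lem:chain}
If $F=F_1\cdots F_\ell$ is a product of atoms, then a chain of admissible submodules has at most $\ell$ strict inclusions.
\end{lemma}

\begin{proof}
Every submodule $\cM\subseteq H$ is free \cite{Cohn}, by the following standard argument. Order the monomial rows $x^we_a$ by length and then lexicographically. The set $\Lambda$ of leading monomials of nonzero elements of $\cM$ is closed under left multiplication by the $x_j$. For each member of $\Lambda$ with no proper suffix in $\Lambda$, choose one $g\in\cM$ with that leading monomial. The leading monomials of the rows $x^wg$ run through $\Lambda$ without repetition, so the $g$ form a module basis.

The size of this basis is $\dim\bigl(\cM/\sum_jx_j\cM\bigr)$. If $\cM$ is admissible, the $k$ rows of $F$ span this quotient, by \eqref{eq:division}. Thus $\cM=HK$ for some $K\in M_k(\Cx)$.

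Put $K_t=F_{t+1}\cdots F_\ell$, so that $K_t(0)$ is invertible and
\[
HF=HK_0\subseteq HK_1\subseteq\dots\subseteq HK_\ell=H.
\]
Each $HK_t$ is admissible: for $h\in HK_t$ we have $h-h(0)F=qK_t$ for some $q\in H$, and necessarily $q(0)=0$, so $D_jh\in HK_t$. Suppose that $HK_{t-1}\subseteq HK\subseteq HK_t$. Then $F_tK_t=GK$ and $K=G'K_t$ with $G,G'\in M_k(\Cx)$. We may cancel $K_t$, since $K_t(0)$ is invertible, to get $F_t=GG'$. So $G$ or $G'$ is a unit, and $HK$ equals $HK_{t-1}$ or $HK_t$. The displayed chain therefore has no proper admissible refinement. The lemma follows from the Jordan--H\"older theorem for $H/HF$ with the operators $x_j$ and $D_j$.
\end{proof}

For $A\in M_m(\C)^d$ we write $Ax=\sum_jA_jx_j$. We call $A$ \textbf{irreducible} if the $A_j$ have no common invariant subspace except $0$ and $\C^m$. This includes the $1\times1$ zero tuple.

\begin{lemma}[Linearization]\label{lem:linear}
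There are $A\in M_m(\C)^d$, an $m\times k$ polynomial $Z$ and a constant $k\times m$ matrix $J$ such that
\begin{equation}\label{eq:linear}
(I-Ax)Z=Z(0)F,\qquad JZ=I,
\end{equation}
and:
\begin{enumerate}
\item[(a)] $I-Ax$ is invertible at every tuple $X$ at which $F$ is;
\item[(b)] $A$ is block lower triangular with irreducible diagonal blocks;
\item[(c)] if $F$ is a product of $\ell$ atoms, at most $\ell$ diagonal blocks are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V\subseteq H$ of rows of degree at most $\deg F$ is invariant under the $D_j$. Let the rows of $Z$ be a basis of $V$, and define $A_j$ by $D_jZ=A_jZ$, with $D_j$ acting row by row. The first identity in \eqref{eq:linear} is then \eqref{eq:division}, and $J$ exists because $V$ contains the constant rows. A change of basis replaces $A$ by a similar tuple.

We may therefore check (a) with $Z$ the column of blocks $x^wI_k$, $|w|\le\deg F$. In this basis, a null vector $(\zeta_w)$ of $I-\sum_jA_j\otimes X_j$ satisfies
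\[
\zeta_{jw}=(I\otimes X_j)\zeta_w,\qquad \zeta_\varnothing+\sum_{j,w}(F_{jw}\otimes X_j)\zeta_w=0 .
\]
So $\zeta_w=(I\otimes X^w)\zeta_\varnothing$ and $F(X)\zeta_\varnothing=0$, which proves (a).

For (b), use a basis adapted to a maximal chain $0=U_0\subsetneq\dots\subsetneq U_r=V$ of subspaces invariant under the $D_j$.

For (c), let $\cM_i$ be the submodule generated by $U_i$ and the rows of $F$. By the two rules following \eqref{eq:division}, it is admissible, and each of its elements is sent into $U_i$ by all sufficiently long products of the $D_j$. Suppose $\cM_i=\cM_{i-1}$. Then all long products send $U_i$ into $U_{i-1}$, so the invariant subspace $U_{i-1}+\sum_jD_jU_i$ cannot be $U_i$. By maximality it is $U_{i-1}$, which says that the $i$th diagonal block is zero. Now apply Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Column contractions}
A tuple $A$ is a \textbf{column contraction} if $\sum_jA_j^*A_j\le I$. In \cite{AAJS} the next fact is deduced from \cite{JMS,SSS}. We use instead the separation argument customary for Lyapunov inequalities.

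\begin{lemma}\label{lem:contraction}
If $A$ is irreducible and $I-Ax$ is nonsingular in the row ball, then $A$ is similar to a column contraction.
\end{lemma}

\begin{proof}
Put $\Psi(Y)=\sum_jA_jYA_j^*$. Suppose that $\Psi(Y)-Y$ is positive definite for some $Y\ge0$. Then $S=\Psi(Y)$ is invertible and $T=Y^{1/2}\ne0$. The matrices $B_j=TA_j^*S^{-1}T$ satisfy
\[
\sum_jA_jTB_j=T,\qquad \sum_jB_j^*B_j=TS^{-1}T<I,
\]
the inequality because $\norm{TS^{-1}T}=\norm{S^{-1/2}YS^{-1/2}}<1$. So the transposes $X_j=B_j^{\mathsf t}$ form a point of the row ball. Identifying $A_j\otimes X_j$ with the map $U\mapsto A_jUB_j$, we see that $I-\sum_jA_j\otimes X_j$ annihilates $T$, a contradiction.

Thus the convex cone $\{\Psi(Y)-Y:Y\ge0\}$ misses the open cone of positive definite matrices. Separating them gives a nonzero $W\ge0$ with $\tr\bigl(W(\Psi(Y)-Y)\bigr)\le0$ for all $Y\ge0$, that is, $\sum_jA_j^*WA_j\le W$. The kernel of $W$ is then invariant under the $A_j$, so it is zero, and $W^{1/2}AW^{-1/2}$ is a column contraction.
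\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the recursion, which makes sense for any $A\in M_m(\C)^d$. Define positive semidefinite matrices by
\begin{equation}\label{eq:riccati}
C_1=I,\qquad S_n=\sum_jA_jC_nA_j^*,\qquad C_{n+1}=S_n(I+S_n)^{-1}.
\end{equation}
For the pencil $1-x_1$, for example, $C_n=1/n$.

\begin{lemma}\label{lem:recursion}
Let $Q_1=0$ and $Q_{n+1}=(I+S_n)^{-1}(I+(Ax)Q_n)$. Then $\deg Q_n\le n-2$, and the residual $R_n=I-Q_n(I-Ax)$ satisfies $\norm{R_n}_2^2=\tr C_n$.
\end{lemma}

\begin{proof}
The degree bound is clear. Write $[G]=\sum_wG_wG_w^*$. We show that $[R_n]=C_n$, which is true for $n=1$. From the definitions,
\begin{equation}\label{eq:residual}
R_{n+1}=(I+S_n)^{-1}\bigl(S_n+(Ax)R_n\bigr).
\end{equation}
The polynomial $(Ax)R_n$ has no constant term, and $[(Ax)R_n]=\sum_jA_j[R_n]A_j^*=S_n$ by induction. Hence
\[
[R_{n+1}]=(I+S_n)^{-1}(S_n^2+S_n)(I+S_n)^{-1}=C_{n+1}.\qedhere
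\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:necessary}, only item (2) remains. Let $F$ be nonsingular in the row ball. Replacing $F$ by $F(0)^{-1}F$ changes neither $c_n$ nor the number of atomic factors, so assume $F(0)=I$. Take $A,Z,J$ from Lemma~\ref{lem:linear}. The triangular pencil $I-Ax$ is nonsingular in the row ball, hence so are its diagonal blocks. By Lemma~\ref{lem:contraction}, after a block diagonal change of basis every diagonal block of $A$ is a column contraction.

By \eqref{eq:linear} we have $I-\bigl(JQ_nZ(0)\bigr)F=JR_nZ$. So Lemma~\ref{lem:recursion} gives
\begin{equation}\label{eq:transfer}
c_N\le\norm{JR_nZ}_2^2\lesssim\tr C_n\lesssim\norm{C_n}_2\qquad(1\le n\le N).
\end{equation}
It is therefore enough to bound $\norm{C_n}_2$ on average. For a sequence $(u_n)$ put
\[
\sigma_N(u)=\frac1{N^3}\sum_{n=1}^Nn^2u_n .
\]
Let $E_i$ be the coordinate projection onto the first $i$ blocks, and let $s_i$ be the number of nonzero diagonal blocks among them.

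\medskip
\noindent\textbf{Claim:} \emph{for every $i$ we have $\sigma_N(\norm{E_iC_n}_2)\lesssim N^{-2^{1-s_i}}$.}
\medskip

For the last index $i=r$ we have $E_r=I$. The weights in $\sigma_N$ add up to at least $1/3$, so \eqref{eq:transfer} and the claim give $c_N\lesssim N^{-p}$ with $p=2^{1-s_r}$. If $F$ is a product of $\ell$ atoms then $s_r\le\ell$, and the theorem follows.

We prove the claim by induction, starting from $E_0=0$. Put $E=E_i-E_{i-1}$ and
\[
a_n=\norm{EC_n}_2,\qquad b_n=\norm{E_{i-1}C_n}_2 .
\]
We know that $\sigma_N(b)\lesssim N^{-\alpha}$, where $\alpha=2^{1-s_{i-1}}\le2$. Since $\norm{E_iC_n}_2\le a_n+b_n$, we need only bound $\sigma_N(a)$. Let $M_j=EA_jE$ be the $i$th diagonal block. By triangularity $EA_j=M_j+EA_jE_{i-1}$, so
\begin{equation}\label{eq:triangular}
ES_n=\sum_jM_jC_nA_j^*+O(b_n),\qquad ES_nE=\sum_jM_jC_nM_j^*+O(b_n),
\end{equation}
because each omitted term contains $E_{i-1}C_n$ or its adjoint.

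If the block is zero, then $a_{n+1}\le\norm{ES_n}_2\lesssim b_n$ by \eqref{eq:riccati} and \eqref{eq:triangular}. Hence $\sigma_N(a)\lesssim N^{-3}+\sigma_N(b)\lesssim N^{-\alpha}$, as required.

If it is not zero, put $t_n=\tr(EC_n)$, so that $0\le t_n\lesssim a_n$. By \eqref{eq:riccati},
\[
C_{n+1}+C_{n+1}^2\le C_{n+1}(I-C_{n+1})^{-1}=S_n .
\]
Compress by $E$ and take traces. Using \eqref{eq:triangular} and $\sum_jM_j^*M_j\le E$, we obtain
\begin{equation}\label{eq:key}
a_{n+1}^2\le t_n-t_{n+1}+O(b_n).
\end{equation}
Multiply by $n^3$ and sum over $n\le N$. Since $\sum_{n\le N}n^3(t_n-t_{n+1})\le3\sum_{n\le N}n^2t_n$ and $(n+1)^3\le8n^3$, this gives the second inequality in
\[
\sigma_N(a)^2\le\frac1{N^4}\sum_{n=1}^Nn^3a_n^2\lesssim\frac1{N^4}+\frac{\sigma_N(a)}{N}+\sigma_N(b).
\]
The first is Cauchy--Schwarz, with $\sum_{n\le N}n\le N^2$. Solving this quadratic inequality yields $\sigma_N(a)\lesssim N^{-1}+\sigma_N(b)^{1/2}\lesssim N^{-\alpha/2}$, and the claim is proved.
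\end{proof}

If $p_nf\to1$, then $qp_nf\to q$ for every polynomial $q$. So, as in \cite{AAJS}, we recover the cyclicity theorem of \cite{JMS}.

\begin{corollary}
If $f\in\Cx$ is nonsingular in the row ball, then $\{pf:p\in\Cx\}$ is dense in the full Fock space, the completion of $\Cx$ in $\norm{\cdot}_2$.
\end{corollary}

\subsection{Remarks and Questions}
The authors of \cite{AAJS} note the rate $n^{-1/2}$ for $(1-x_1)(1-x_2)$. They ask whether it is sharp, and whether a single exponent $p$ works for all $F$. The answers are yes and no, respectively.

\begin{proposition}
Let $d\ge2$ and $\ell\ge1$. Some product $f$ of $\ell$ scalar atoms is nonsingular in the row ball and has
\[
c_n\ge\tfrac14(n+\deg f)^{-1/2^{\ell-1}}\quad\text{for all }n.
\]
If $d\ge\ell$, one can take $f=f_\ell:=(1-x_1)\cdots(1-x_\ell)$.
\end{proposition}

\begin{proof}
Fix $N\ge1$. We construct linear functionals $\lambda_\ell$ on $\C\langle x_1,\dots,x_\ell\rangle$, vanishing on all left multiples $pf_\ell$, with
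\[
\lambda_\ell(1)=1,\qquad\sum_{|w|\le N}|\lambda_\ell(x^w)|^2\le\kappa_\ell:=4N^{1/2^{\ell-1}}.
\]
Let $\lambda_1$ be evaluation at $1$. Given $\lambda_{\ell-1}$, put $\varepsilon=\kappa_{\ell-1}^{-1/2}$. For $i\ge0$ and monomials $u\ne1$ in $x_1,\dots,x_{\ell-1}$, set
\[
\lambda_\ell(x_\ell^i)=(1-\varepsilon)^i,\qquad
\lambda_\ell(x_\ell^iu)=\varepsilon(1-\varepsilon)^i\lambda_{\ell-1}(u),
\]
and let $\lambda_\ell$ vanish on all other monomials. The sum of squares is at most $(1+\varepsilon^2\kappa_{\ell-1})/\varepsilon=\kappa_\ell$. The functional $g\mapsto\lambda_\ell(g(1-x_\ell))$ takes the value $\varepsilon(1-\varepsilon)^i\lambda_{\ell-1}(u)$ at $x_\ell^iu$, now including $u=1$, and is zero on the other monomials. It therefore vanishes on left multiples of $f_{\ell-1}$, so $\lambda_\ell$ vanishes on those of $f_\ell$.

Now let $y_i=x_i$ if $d\ge\ell$, and $y_i=x_2x_1^{i-1}$ otherwise, and put $f=f_\ell(y_1,\dots,y_\ell)$. Each $1-y_i$ is nonsingular in the row ball, since $\norm{y_i(X)}<1$ there. Each is an atom. Indeed, it has degree one in some variable, so in any factorization one factor omits that variable, and setting the variable to zero shows that this factor is constant.

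No $y_i$ is a suffix of another. Reading from the right, a word is thus a product of the $y_i$ in at most one way, and $x^wy_i$ is such a product only if $x^w$ is. Transfer $\lambda_\ell$ to these products and extend it by zero to a functional $\lambda$ on $\Cx$. Then $\lambda$ vanishes on left multiples of $f$ and obeys the same bound. With $N=n+\deg f$ and $\deg p\le n$, Cauchy--Schwarz gives $1=|\lambda(pf-1)|^2\le\kappa_\ell\norm{pf-1}_2^2$.
\end{proof}

For a pencil $I-Ax$, the polynomial $Q_{n+2}$ is in fact the $n$th optimal approximant. The normal equations for $Q_n$ are $(R_n)_w=\sum_j(R_n)_{wj}A_j^*$ for $|w|\le n-2$. They follow by induction from \eqref{eq:residual} and $R_n(0)=C_n$.

The loss of one square root for each block has two precedents, which suggested the estimate above. One is Sturm's error bound for linear matrix inequalities \cite{Sturm}. The other is the survival probability of a decomposable critical branching process, where Foster and Ney \cite{FN} found the same exponent $1/2^{\ell-1}$.

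A particular $F$ may do better than Theorem~\ref{thm:main} predicts, as the one-variable case shows. If $F$ is nonsingular in the row ball, must $c_n$ either decay at least geometrically or be comparable to $n^{-1/2^j}$ for some integer $j\ge0$? We do not know.

\end{document}
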